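\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{cleveref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}

\crefname{thm}{Theorem}{Theorems}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{prop}{Proposition}{Propositions}
\crefname{section}{Section}{Sections}

\newcommand{\df}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{Finitely dependent Markov colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a stationary Markov chain on a compact metric space whose states two steps apart are independent, while consecutive states are bounded away from each other. This answers a question of Holroyd, Hutchcroft and Levy. We also construct a finitely dependent Markov chain on a countable state space whose states determine a proper $3$-colouring of $\Z$. A finite state space is known to be impossible. In every dimension we obtain an isometry-invariant finitely dependent Markov random field that determines a proper $4$-colouring. The transition density is explicit, and is built from nilpotent kernels; the random field uses Holroyd's symmetrization technique.
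\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Can a Markov chain be forced to move at every step, and yet forget its starting point completely after a fixed number of steps?

A process $X=(X(v):v\in\Z^d)$ is \df{$k$-dependent} if its restrictions to any two sets at distance more than $k$ are independent, and \df{finitely dependent} if this holds for some $k$. Distances in $\Z^d$ are measured in the $1$-norm $|\cdot|$. A \df{$q$-colouring} is a process with at most $q$ possible values in which neighbouring sites almost surely receive different values. We say that a process $X$ with state space $S$ \df{carries} a $q$-colouring if there is a measurable map $c$ on $S$ for which $(c(X(v)):v\in\Z^d)$ is a $q$-colouring. When $d=1$ we write $X_i$ for $X(i)$.

Holroyd and Liggett \cite{hl} discovered that stationary finitely dependent colourings of $\Z$ exist. Their examples have since been extended to isometry-invariant colourings of $\Z^d$ \cite{sym}, to graphs of bounded degree \cite{akbari,timar}, and to other constraints \cite{ct}. The two most familiar sources of finitely dependent processes provide no examples. No block factor of an i.i.d.\ process is a colouring (see \cite{hsw}). Nor is any finitely dependent function of a stationary Markov chain with finitely many states, by a theorem of Schramm recorded in \cite{hl}. When the chain is itself finitely dependent the reason is simple. Some power of the transition matrix has rank one, so the eigenvalues are $1,0,\ldots,0$. The trace is therefore $1$, and some state can be followed by itself.

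Infinite state spaces were investigated by Holroyd, Hutchcroft and Levy \cite{hhl}. They constructed finitely dependent colourings that are functions of countable-state Markov chains. In that result, finite dependence is a property of the colours and is not established for the chain. They asked \cite[Open problem (iv)]{hhl} whether there is a stationary Markov process on a compact metric space $(S,\rho)$ such that, for some $k$ and some $\varepsilon>0$, the states $X_0$ and $X_k$ are independent and $\rho(X_0,X_1)\geq\varepsilon$ almost surely. Such a chain would be finitely dependent, and a partition of $S$ into finitely many sets of diameter less than $\varepsilon$ would show that it carries a colouring. We show that the answer is yes, with the smallest conceivable $k$, and also that countably many states suffice.

\begin{thm}\label{main}
There exist stationary Markov chains $(X_i:i\in\Z)$ of each of the following kinds.
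\begin{enumerate}[label={\rm(\roman*)}]
\item The state space is a compact metric space $(S,\rho)$, the states $X_0$ and $X_2$ are independent, and $\rho(X_0,X_1)\geq\varepsilon$ almost surely for some $\varepsilon>0$. The chain is strong Feller and carries a $2000$-colouring.
\item The state space is countable, $X_0$ and $X_3$ are independent, and the chain carries a $2000$-colouring.
\item The state space is countable, and the chain is finitely dependent and carries a $3$-colouring.
\end{enumerate}
\end{thm}

Three colours is optimal, because a stationary $2$-colouring of $\Z$ has dependence at all distances. We have not tried to optimize the number $2000$. Since the chains carry colourings, none of them is a block factor of an i.i.d.\ process, of any radius. (Aaronson, Gilat and Keane \cite{agk} gave a five-state $1$-dependent chain that is not a function of consecutive pairs of i.i.d.\ variables.) The proof of \cref{main} does not use the colourings of \cite{hl}, so it also gives a different, elementary proof that stationary finitely dependent colourings exist.

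In higher dimensions we can ask for the Markov property together with all the symmetries of the lattice.

\begin{thm}\label{field}
For every $d\geq1$ there is a Markov random field on $\Z^d$, with values in a compact metric space, that is finitely dependent and isometry-invariant, and that carries a $4$-colouring through a continuous map $c$.
\end{thm}

For $d\geq2$, three colours are impossible even without the Markov property \cite{hsw}. The field in \cref{field} has a finite Markov range greater than $1$. We show in \cref{reversible} that range $1$ is impossible.

Our method resembles Holroyd's symmetrization technique \cite{sym}. There, an asymmetric object (a net) is superposed with all its images under a finite group. The images use independent sources of randomness, which preserves finite dependence, and only boundedly many of them can interfere at any one place. In our transition kernels, the asymmetric object is a nilpotent matrix, superposition is addition, and orthogonality takes the place of independence. For \cref{field} we use the technique itself, in its original form.

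Two further ideas are borrowed. Our telescoping sum, in which a trace escapes to infinity, is in the spirit of Anderson's representation of a rank-one projection as a commutator of compact operators \cite{anderson}; see also \cite{pt} for sums of square-zero operators. The additional difficulty here is to keep the transition density non-negative. Classifying two binary strings by the place where they first differ is the device of Cole and Vishkin \cite{cv}.

\subsection*{Markov fields and block factors}
We now give the remaining definitions. All state spaces are standard Borel. A chain is \df{strong Feller} if its transition operator maps bounded measurable functions to continuous functions. A process $X$ on $\Z^d$ is \df{$r$-Markov} if, for every partition of $\Z^d$ into sets $A,B,C$ with $A$ and $B$ at distance more than $r$, the restrictions $X|_A$ and $X|_B$ are conditionally independent given $X|_C$. The sets may be infinite. A \df{Markov random field} is a process that is $r$-Markov for some finite $r$. On $\Z$, the $1$-Markov processes are exactly the Markov chains.

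An isometry $\theta$ of $\Z^d$ acts on configurations by $(\theta x)(v)=x(\theta^{-1}v)$, and a process is \df{isometry-invariant} if every such $\theta$ preserves its law. Write $B(s)=\{v:|v|\leq s\}$. A process $Y$ is a \df{block factor} of $X$ of \df{radius} $s$ if almost surely $Y(v)=g\bigl(X(v+u):u\in B(s)\bigr)$ for all $v$, where $g$ is a fixed measurable function. The block factor is \df{isometry-equivariant} if the resulting map between configurations commutes with all isometries.

\section{Preliminaries and proof outline}
\label{prelim}

We collect some standard facts first.

\begin{lemma}\ \label{facts}
\begin{enumerate}[label={\rm(\roman*)}]
\item A stationary Markov chain in which $X_0$ and $X_{k+1}$ are independent is $k$-dependent.
\item If $X$ is $k$-dependent and $Y$ is a block factor of $X$ of radius $s$, then $Y$ is $(k+2s)$-dependent.
\item If $X$ is $r$-Markov, and each of $X$ and $Y$ is a block factor of the other of radius $s$, then $Y$ is $(r+4s)$-Markov.
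\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $f$ be a bounded function of $(X_i:i\geq k+1)$. By the Markov property,
\[\E(f\mid X_i:i\leq0)=\E\bigl(\E(f\mid X_{k+1})\bigm| X_0\bigr)=\E f,\]
so the two half-lines are independent. Given finite sets $A,B$ at distance more than $k$, cut $A\cup B$ at every gap between consecutive elements that exceeds $k$. Each piece lies in $A$ or in $B$, and the restrictions to the pieces are mutually independent by induction. Infinite sets follow by taking limits. Part (ii) is immediate.

For (iii), let $A',B',C'$ be a partition with $A'$ and $B'$ at distance more than $r+4s$. Put $A=A'+B(s)$ and $B=B'+B(s)$, and let $C$ be the set of remaining sites. Then $A$ and $B$ are at distance more than $r+2s$. Hence $\mathcal F=\sigma(X|_{A\cup C})$ and $\mathcal G=\sigma(X|_{B\cup C})$ are conditionally independent given $\mathcal C=\sigma(X|_C)$. No ball of radius $s$ meets both $A$ and $B$, so each $Y(v)$ is measurable with respect to $\mathcal F$ or $\mathcal G$. Also $X|_C$ is a function of $Y|_{C'}$. Thus, up to null sets, $\sigma(Y|_{C'})=\mathcal C\vee\mathcal F_0\vee\mathcal G_0$ for some $\mathcal F_0\subseteq\mathcal F$ and $\mathcal G_0\subseteq\mathcal G$. Conditional independence of $\mathcal F$ and $\mathcal G$ survives further conditioning on sub-$\sigma$-fields of each. Since $Y|_{A'}$ is $\mathcal F$-measurable and $Y|_{B'}$ is $\mathcal G$-measurable, the claim follows.
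\end{proof}

A \df{kernel} on a probability space $(S,\mu)$ is a bounded measurable function $Q:S^2\to\mathbb R$. Kernels are multiplied by the rule
\[(QQ')(s,u)=\int Q(s,t)Q'(t,u)\,d\mu(t).\]
We call $Q$ \df{square-zero} if $QQ$ vanishes identically, and \df{centred} if
\[\int Q(s,t)\,d\mu(t)=\int Q(t,s)\,d\mu(t)=0\qquad\text{for every }s.\]

\begin{lemma}\label{chain}
Let $Q$ be a centred square-zero kernel on $(S,\mu)$ with $Q\leq1$. Then $p=1-Q$ is the transition density, with respect to $\mu$, of a Markov chain that has stationary law $\mu$ and in which $X_0$ and $X_2$ are independent.
\end{lemma}

\begin{proof}
The function $p$ is non-negative and integrates to $1$ in each variable. The two-step density is $pp=1+QQ=1$, since the cross terms vanish by centring.
\end{proof}

We therefore seek such a kernel $Q$ that equals $1$ at almost every pair of states of the same colour. On a finite space this would contradict the fact that a nilpotent matrix has trace zero. On a non-atomic space the diagonal is a null set, and we will arrange that $Q$ vanishes on the diagonal but equals $1$ at all other pairs nearby.

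The following observation explains why an asymmetric ingredient is needed.

\begin{prop}\label{reversible}
No isometry-invariant finitely dependent $1$-Markov process on $\Z^d$ carries a colouring. In particular, no reversible finitely dependent Markov chain does.
\end{prop}

\begin{proof}
Let $X$ be such a process, with dependence distance $k$. Its restrictions to the hyperplanes $\{i\}\times\Z^{d-1}$ form a stationary Markov chain, which is reversible by reflection invariance. The transition operator $T$ of this chain, acting on square-integrable functions of mean zero, is self-adjoint and satisfies $T^{k+1}=0$. So $T=0$. Thus the states at two neighbouring sites are independent and identically distributed, and they have the same colour with positive probability.
\end{proof}

\subsection*{Steps of the construction}
We will produce the following objects in turn:
\begin{enumerate}[label=(\roman*)]
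\item a centred square-zero matrix on four points, with zero diagonal;
\item eight mutually orthogonal matrices with unit diagonal and small off-diagonal entries;
\item eight centred square-zero kernels on the space of infinite sign sequences, whose sum is $1$ at any two distinct sequences with the same first term;
\item a single centred square-zero kernel that forbids equal colours;
\item a countable-state chain;
\item an isometry-invariant Markov random field.
\end{enumerate}
The first two are small finite calculations, done in \cref{init}. In \cref{symm} we obtain (iii) by taking the four images of (i) under a finite group and repeating them at every scale, keeping odd and even scales apart. The plain sum of the resulting kernels is not square-zero. We use (ii) to place them in orthogonal components, which gives (iv). Steps (v) and (vi) are carried out in \cref{conc}.

\section{Initial steps}
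\label{init}

Give $D=\{-1,1\}^2$ the uniform measure, and view its elements $u=(u_1,u_2)$ as the four leaves of a binary tree of depth two. Define
\[F(u)=u_1\ind[u_2=1],\qquad G(u)=u_1\ind[u_2=-1],\qquad L(u,w)=F(u)G(w).\]
Each of $F$ and $G$ takes the values $1$ and $-1$ once and is otherwise zero, and their supports are disjoint. So $L$ is centred and square-zero, and it vanishes on the diagonal. This is the matrix of step (i).

For step (ii) we use the Petersen graph.

\begin{lemma}\label{orth}
There are a set $\Lambda$ of size $1000$ and eight real $\Lambda\times\Lambda$ matrices $K_\alpha$ such that $K_\alpha K_\beta=0$ whenever $\alpha\neq\beta$, and
\[K_\alpha(a,a)=1,\qquad |K_\alpha(a,b)|\leq\tfrac13\quad\text{for all }a\neq b.\]
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the Petersen graph, and let $I$ and $J$ be the identity and all-ones matrices on its vertex set $V$. The graph has ten vertices and degree three. Adjacent vertices have no common neighbour, and distinct non-adjacent vertices have exactly one. Hence $AJ=JA=3J$ and $A^2+A=2I+J$. The matrix $M=J-I-2A$ has zero diagonal and all other entries $\pm1$, and
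\[M^2=10J-2J-12J+I+4(A^2+A)=9I.\]
So the two matrices $I\pm M/3$ have product zero in either order. They have unit diagonal and off-diagonal entries $\pm\frac13$. Take $\Lambda=V^3$, and let the $K_\alpha$ be the eight tensor products
\[(I\pm M/3)\otimes(I\pm M/3)\otimes(I\pm M/3).\qedhere\]
\end{proof}

\section{Symmetrization}
\label{symm}

Let $\Gamma$ be the group of order four that acts on $D$ by exchanging sibling leaves. An element is a pair of signs $\gamma=(\gamma_{-1},\gamma_1)$, acting by $\gamma(u_1,u_2)=(u_1,\gamma_{u_1}u_2)$. Write
\[F_\gamma(u)=F(\gamma u),\qquad G_\gamma(u)=G(\gamma u),\qquad L_\gamma(u,w)=F_\gamma(u)G_\gamma(w).\]
As before, $F_\gamma$ and $G_\gamma$ have mean zero and disjoint supports. The sum of the four images of $L$ sees only the distance between two leaves.

\begin{lemma}\label{images}
Let $u,w\in D$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $u=w$, then all four numbers $L_\gamma(u,w)$ are zero.
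\item If $u_1=w_1$ and $u_2\neq w_2$, then two of them equal $1$ and the other two are zero.
\item If $u_1\neq w_1$, then one of them equals $-1$ and the other three are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_\gamma(u,w)=u_1w_1$ if $\gamma_{u_1}=u_2$ and $\gamma_{w_1}=-w_2$, and $L_\gamma(u,w)=0$ otherwise. In case (i) the two conditions are contradictory. In case (ii) they coincide, and leave one coordinate of $\gamma$ free. In case (iii) they determine $\gamma$.
\end{proof}

Now let $\Omega=\{-1,1\}^{\{1,2,\ldots\}}$, with the uniform product measure $\nu$. We place a copy of each $L_\gamma$ at every vertex of the infinite binary tree. For $n\geq1$ and $x,y\in\Omega$, put
\[L_{\gamma,n}(x,y)=\ind[x_i=y_i\text{ for all }i<n]\;F_\gamma(x_n,x_{n+1})\,G_\gamma(y_n,y_{n+1}).\]
For each of the eight pairs $\alpha=(\gamma,j)\in\Gamma\times\{0,1\}$, define
\[N_\alpha=\sum_{\substack{n\geq1\\ n\equiv j\ (\mathrm{mod}\ 2)}}L_{\gamma,n}.\]
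For $x\neq y$, let $\ell(x,y)$ be the least $i$ such that $x_i\neq y_i$.

\begin{prop}\label{eight}
Each $N_\alpha$ is a centred square-zero kernel on $(\Omega,\nu)$ that vanishes on the diagonal. If $x\neq y$, then $N_\alpha(x,y)$ depends only on the first $\ell(x,y)+1$ terms of $x$ and of $y$, and
\begin{equation}\label{sums}
\sum_\alpha N_\alpha(x,y)=x_1y_1,\qquad\sum_\alpha|N_\alpha(x,y)|\leq3.
\end{equation}
\end{prop}

\begin{proof}
By \cref{images}(i), all the $L_{\gamma,n}$ vanish on the diagonal. Let $x\neq y$ and $\ell=\ell(x,y)$. Then $L_{\gamma,n}(x,y)=0$ for $n>\ell$ because of the indicator, and for $n<\ell-1$ by \cref{images}(i). At level $n=\ell$, \cref{images}(iii) gives a single non-zero term, equal to $-1$. If $\ell\geq2$, then at level $n=\ell-1$, \cref{images}(ii) gives two non-zero terms, each equal to $1$. The total is $-1$ if $\ell=1$, and $1$ if $\ell\geq2$. This proves \eqref{sums} and the assertion preceding it.

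It also shows that, at any pair $(x,y)$, the series defining $N_\alpha$ has at most one non-zero term. Its partial sums are thus bounded by $1$, and dominated convergence allows us to integrate term by term. Each $L_{\gamma,n}$ is centred because $F_\gamma$ and $G_\gamma$ have mean zero. So $N_\alpha$ is centred.

It remains to check that
\[\int L_{\gamma,n}(x,y)\,L_{\gamma,n'}(y,z)\,d\nu(y)=0\]
for all $x,z$, whenever $n$ and $n'$ have the same parity. If $n=n'$, the integrand contains the factor $G_\gamma(y_n,y_{n+1})F_\gamma(y_n,y_{n+1})$, which is zero. If $n'\geq n+2$, the integrand is $F_\gamma(y_{n'},y_{n'+1})$ multiplied by a function of $y_1,\ldots,y_{n'-1}$, so its integral is zero. If $n\geq n'+2$, the same argument applies with $G_\gamma(y_n,y_{n+1})$.
\end{proof}

We can now superpose the eight kernels. Index the matrices of \cref{orth} by $\Gamma\times\{0,1\}$ in any way. Let $S=\Lambda\times\Omega$, and let $\mu$ be the product of the uniform measure on $\Lambda$ with $\nu$. Define
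\begin{equation}\label{Q}
Q\bigl((a,x),(b,y)\bigr)=\sum_\alpha K_\alpha(a,b)\,N_\alpha(x,y),\qquad c(a,x)=(a,x_1).
\end{equation}

\begin{prop}\label{super}
The kernel $Q$ is centred and square-zero, and $|Q|\leq1$. Moreover $Q(s,t)=1$ whenever $c(s)=c(t)$ and $s\neq t$.
\end{prop}

\begin{proof}
Centring is inherited from the $N_\alpha$. The value of $QQ$ at $((a,x),(b,y))$ is
\[\frac1{|\Lambda|}\sum_{\alpha,\beta}(K_\alpha K_\beta)(a,b)\,(N_\alpha N_\beta)(x,y),\]
where $K_\alpha K_\beta$ is the ordinary matrix product. The terms with $\alpha\neq\beta$ vanish by \cref{orth}, and those with $\alpha=\beta$ vanish by \cref{eight}.

Let $s=(a,x)$ and $t=(b,y)$. If $x=y$ then $Q(s,t)=0$. If $x\neq y$ and $a\neq b$, then $|Q(s,t)|\leq3\cdot\frac13$ by \eqref{sums} and \cref{orth}. If $x\neq y$ and $a=b$, then $Q(s,t)=x_1y_1$ by \eqref{sums}, and this equals $1$ when $c(s)=c(t)$.
\end{proof}

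\begin{remark}
The trace of each $L_{\gamma,n}$ is zero, yet their total agrees almost everywhere with $x_1y_1$, a projection of trace one. The deficit left at each scale is repaired at the next. With finitely many scales there would be a last deficit, in accordance with Schramm's theorem.
\end{remark}

\section{Concluding steps}
\label{conc}

\begin{proof}[Proof of \cref{main}{\rm(i)}]
Apply \cref{chain} to the kernel \eqref{Q}. We obtain a stationary Markov chain $X$ on $S$, with transition density $p=1-Q$, in which $X_0$ and $X_2$ are independent. Since $\mu$ has no atoms, $X_0\neq X_1$ almost surely. Hence $c(X_0)\neq c(X_1)$ almost surely, by \cref{super}. The map $c$ takes $2000$ values.

The space $S$ is compact and metrizable in the product topology, and $c$ is continuous. The colour classes are therefore finitely many disjoint compact sets. In any compatible metric $\rho$ they are at distance at least some $\varepsilon>0$ from each other.

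Finally, fix $s=(a,x)$. For each $t=(b,y)$ with $y\neq x$, the function $p(\cdot,t)$ is constant in a neighbourhood of $s$, by \cref{eight}. Since $p$ is bounded, dominated convergence shows that $\int p(\cdot,t)f(t)\,d\mu(t)$ is continuous at $s$ for every bounded measurable $f$.
\end{proof}

To pass to a countable state space, we keep only the part of each transition that the density depends on.

\begin{proof}[Proof of \cref{main}{\rm(ii)} and {\rm(iii)}]
For $s=(a,x)$ and $t=(b,y)$ with $x\neq y$, put $\ell=\ell(x,y)$ and
\[e(s,t)=\bigl(a,\,b,\,(x_1,\ldots,x_{\ell+1}),\,(y_1,\ldots,y_{\ell+1})\bigr).\]
This function has countably many values. The preimage of a value $e$ is a product $A_e\times B_e$ of two cylinder sets, and by \cref{eight} the density $p$ takes a constant value $p_e$ on it. With $X$ as in part (i), let $E_i=e(X_i,X_{i+1})$, which is defined almost surely. Integrating over $X_1,\ldots,X_{n+1}$ gives
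\[\P(E_1=e_1,\ldots,E_n=e_n)=\mu(A_{e_1})\,p_{e_1}\Bigl[\,\prod_{i=2}^n\mu(B_{e_{i-1}}\cap A_{e_i})\,p_{e_i}\Bigr]\mu(B_{e_n}).\]
Dividing this by the same expression with $n-1$ in place of $n$ leaves a function of $e_{n-1}$ and $e_n$ only. So $E$ is a stationary Markov chain, with transition probabilities
\[\P(E_1=e'\mid E_0=e)=\frac{\mu(B_e\cap A_{e'})\,p_{e'}\,\mu(B_{e'})}{\mu(B_e)}.\]
By \cref{facts}(i), $(X_0,X_1)$ is independent of $(X_3,X_4)$, so $E_0$ and $E_3$ are independent. The colour $c(X_i)$ is a function of $E_i$. This proves (ii).

For (iii), number the colours $1,\ldots,2000$. For $j=2000,1999,\ldots,4$ in turn, give every site of colour $j$ the least element of $\{1,2,3\}$ not currently used by either neighbour. Sites that change simultaneously are never adjacent, so the result is a $3$-colouring. It is a block factor of $E$ of some radius $r$, and is therefore carried by $W_i=(E_{i-r},\ldots,E_{i+r})$. The process $W$ is a stationary Markov chain with countably many states, and it is finitely dependent by \cref{facts}.
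\end{proof}

\subsection*{Higher dimensions}
Running independent copies of $E$ along all axis-parallel lines gives a translation-invariant, $2$-dependent, $1$-Markov field on $\Z^d$, with countably many states, that carries a colouring. By \cref{reversible}, isometry-invariance needs something more.

We use two results from \cite{sym}. A \df{range-$m$ colouring} is a process with finitely many values that almost surely differ at any two distinct sites within distance $m$. An \df{$m$-net} is a $\{0,1\}$-valued process in which, almost surely, the $1$s are at pairwise distances greater than $m$ and every site is within distance $m$ of a $1$. Let $\Sigma$ be the group of isometries of $\Z^d$ that fix the origin, and let $\kappa=|\Sigma|$.

\begin{prop}[Holroyd {\cite[Lemma 7 and Propositions 11--14]{sym}}]\label{black}
Fix $d\geq1$. There is an $m\geq1$ for which both of the following hold.
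\begin{enumerate}[label={\rm(\roman*)}]
\item For each $q$ there is a block factor that maps every range-$m$ colouring with colours $1,\ldots,q$ to an $m$-net.
\item There is an isometry-equivariant block factor $\Phi$ such that $\Phi(J,U)$ is a $4$-colouring whenever $J$ is the sitewise maximum of $\kappa$ $m$-nets and $U$ is an independent i.i.d.\ field of uniform variables on $[0,1]$.
\end{enumerate}
\end{prop}

Part (i) holds for every $m$. Part (ii) is the composition of the four cited propositions, and one may take $m=\kappa^2m_0$, where $m_0$ is the range required in the last of them. The nets in (ii) need not be independent of each other.

\begin{proof}[Proof of \cref{field}]
Take $m$ from \cref{black}, and let $H=B(m)\setminus\{0\}$. For every $h\in H$, and every coset of $\Z h$ in $\Z^d$, run a copy of the stationary chain of \cref{main}(i) along the coset, with time increasing in the direction $h$. All these copies are independent, including those for opposite directions. Write $Z_h(v)$ for the state at $v$ of the chain with direction $h$, and $Z(v)=(Z_h(v):h\in H)$. Let $U$ be an independent i.i.d.\ uniform field.

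If $A$ and $B$ are at distance more than $m$, then no chain steps directly between them. By \cref{facts}(i), it follows that $(U,Z)$ is $m$-dependent. It is also $m$-Markov. Indeed, the chains are independent, and conditioning a Markov chain on its states at a set of times makes the remaining intervals of time conditionally independent.

Let an isometry $\theta$ with linear part $\sigma\in\Sigma$ act on $Z$ by moving both sites and directions:
\[(\theta Z)_{\sigma h}(\theta v)=Z_h(v).\]
With the usual action on $U$, this preserves the law of $(U,Z)$, since it merely permutes the independent chains.

The process $v\mapsto(c(Z_h(v)):h\in H)$ is a range-$m$ colouring, because its values at $v$ and $v+h$ differ in coordinate $h$. Number its colours in any fixed way and apply \cref{black}(i). This gives an $m$-net $g(Z)$, where $g$ is a block factor. As in \cite{sym}, superpose its images:
\[J(Z)=\max_{\sigma\in\Sigma}\ \sigma g(\sigma^{-1}Z).\]
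This is a maximum of $\kappa$ $m$-nets. Each term commutes with translations, because $g$ does and a conjugate of a translation is a translation. For $\theta\in\Sigma$, the substitution $\sigma=\theta\sigma'$ gives $J(\theta Z)=\theta J(Z)$. So $J$ commutes with all isometries. By \cref{black}(ii), $Y=\Phi(J(Z),U)$ is a $4$-colouring, and it is an isometry-equivariant block factor of $(U,Z)$.

Finally we store $Z(v)$ at $v$ without naming any direction, using a ranking device similar to \cite[Proposition 9]{sym}. List $H$ as $h_1,\ldots,h_n$ in such a way that $U(v+h_1)<\cdots<U(v+h_n)$. Almost surely there are no ties at any $v$. Set
\[X(v)=\bigl(Y(v),\,U(v),\,Z_{h_1}(v),\ldots,Z_{h_n}(v)\bigr)\in\{1,2,3,4\}\times[0,1]\times S^n.\]
The state space is compact and metrizable, and the colour $Y(v)$ is a continuous function of $X(v)$. If $(U,Z)$ is replaced by $\theta(U,Z)$, then the list at $\theta v$ is $\sigma h_1,\ldots,\sigma h_n$, so the new state at $\theta v$ is exactly $X(v)$. Hence $X$ is isometry-invariant. By construction $X$ is a block factor of $(U,Z)$. Conversely, $(U,Z)$ is a block factor of $X$ of radius $m$, since the list at $v$ can be recovered from the nearby values of $U$. By \cref{facts}(ii) and (iii), $X$ is finitely dependent and is a Markov random field.
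\end{proof}

\section*{Open Questions}

\begin{enumerate}
\item What is the least $q$ such that some stationary $1$-dependent Markov chain carries a $q$-colouring? It is at most $2000$ by \cref{main}. It is at least $4$, since there is no stationary $1$-dependent $3$-colouring of $\Z$ \cite{hsw}.
\item Is there a stationary $1$-dependent Markov chain on a \emph{countable} state space that carries a colouring? Our passage to countably many states increases the dependence distance from $1$ to $2$.
\item Is the $1$-dependent $4$-colouring of \cite{hl} carried by some finitely dependent stationary Markov chain?
\item How small can the Markov range be in \cref{field}, if any finite number of colours is allowed? Range $1$ is excluded by \cref{reversible}. Does range $2$ suffice in every dimension?
\end{enumerate}

\end{document}
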